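\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\sS}{\mathsf S}
\newcommand{\sC}{\mathsf C}
\newcommand{\sM}{\sqrt M}
\newcommand{\Fin}{F_{\rm in}}

\title[Diffusive limit with large data]{Diffusive limit for a Boltzmann-like equation with non-conserved momentum: large data and long times}
\author{Claude}
\date{Autonomous unpublished manuscript}

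\begin{document}

\begin{abstract}
We study the diffusive limit of the Boltzmann equation for hard spheres which also scatter off fixed random obstacles, so that mass and energy are the only conserved quantities. The initial distribution is smooth in space, rapidly decreasing in velocity and free of vacuum. It may be arbitrarily large and arbitrarily far from local equilibrium. We prove that, after an initial layer, the solution is within $O(\e)$ of the local Maxwellian given by two coupled diffusion equations, for as long as these have a smooth solution, and we justify the expansion in $\e$ to every order. The estimates are uniform for all times if the mass and energy densities have small mean oscillation, a condition which allows any ratio between the extreme temperatures.
\end{abstract}
\maketitle

\section{Introduction and results}

Garrido and Lebowitz \cite{GL} proposed a kinetic model of a gas in a porous medium, in which the particles collide with each other and with obstacles at rest. The obstacles absorb momentum, and the macroscopic evolution is a diffusion of mass and energy. Esposito, Garrido, Lebowitz and Marra \cite{EGLM} derived this evolution rigorously for nearly constant profiles, specially prepared data and bounded times. In this paper we remove the first two restrictions, and we remove the third for a class of data of arbitrary amplitude.

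Let $\Omega$ be the unit torus of dimension three. On the diffusive scale the model is
\begin{equation}\label{main}
\pt_tF+\e^{-1}v\cdot\nabla F=\e^{-2}\big[Q(F,F)+\cD F\big],\qquad (x,v)\in\Omega\times\R^3 .
\end{equation}
Here $Q=Q^+-Q^-$ is the symmetric hard sphere operator,
\[
Q^+(f,g)=\frac12\int_{\R^3}\!dw\int_{\mathbb S^2}\!d\sigma\,|v-w|f(v')g(w'),\qquad Q^-(f,g)=\frac12(f\nu_g+g\nu_f),
\]
where $v',w'=\frac12(v+w\pm|v-w|\sigma)$ and $\nu_f=2\pi\int|v-w|f(w)dw$. The obstacles act through
\[
\cD F=\alpha\int_{\mathbb S^2}d\xi\,|v\cdot\xi|\big[F(v-2(v\cdot\xi)\xi)-F(v)\big]=\beta|v|(\sS F-F),\qquad\beta=2\pi\alpha ,
\]
where $\alpha>0$ is fixed and $\sS F$ is the mean of $F$ on the sphere of radius $|v|$. Solutions are understood in the mild sense, by integration along free trajectories.

Put $\psi=(1,|v|^2/2)$ and $\cU[F]=\int\psi F\,dv$. For $U=(\rho,e)\in\cO:=(0,\infty)^2$ let
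\[
M=M_U=\frac{\rho}{(2\pi T)^{3/2}}e^{-|v|^2/2T},\qquad T=\frac{2e}{3\rho},\qquad \cL R=-2Q(M,R)-\cD R .
\]
The operator $\cL$ is invertible on functions with $\cU[R]=0$ (Lemma \ref{hom}). The limiting equations of \cite{GL,EGLM} are
\begin{equation}\label{limit}
\pt_tU=\nabla\cdot\big(A(U)\nabla U\big),\qquad A=\mathsf L\,\sC^{-1},
\end{equation}
\[
\mathsf L_{ab}=\int v_1\psi_a\,\cL^{-1}(v_1\psi_bM)\,dv,\qquad \sC_{ab}=\int\psi_a\psi_bM\,dv .
\]
Both matrices are smooth in $U$, symmetric and positive definite. Hence $A$ is diagonalizable with positive eigenvalues. By the theory of quasilinear parabolic systems (\cite{Am}, \cite[Ch.~15]{Ta}), a smooth datum $U(0):\Omega\to\cO$ has a unique maximal smooth solution on an interval $[0,t_*)$. If $t_*<\infty$, then $U$ leaves every compact subset of $\cO$ or $\nabla U$ is unbounded. From now on $M(t)$ stands for $M_{U(t,x)}$.

The theorem of \cite{EGLM} states that $\|M^{-1/2}(F-M)\|_{L^2}\le C\e$ on a bounded time interval. It assumes that the derivatives of $\rho$ and $T$ are small, which in particular gives $\max T<2\min T$, and that the datum agrees with the Hilbert expansion up to order $\e^{5/2}$. We know of no later improvement for this model. Systems like \eqref{limit} are called energy-transport models in semiconductor theory \cite{BDG}. There, convergence has been proved for a linearized equation \cite{Ge}, and for a Fermi--Dirac gas under an a priori nondegeneracy hypothesis on the kinetic solutions \cite{BDvG}. The derivation of Fick's law for mixtures in \cite{BG} is isothermal and perturbative. For $\alpha=0$, the stationary result \cite{EGMW} requires a small temperature variation.

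For a positive weight $W$ let $\|f\|_W=\operatorname{ess\,sup}|f|/W$, the supremum being over $v$, and over $x$ if $f$ depends on it. We write $\vv=(1+|v|^2)^{1/2}$, $m_p=\vv^{-p}$ and $|f|_p=\|f\|_{m_p}$, and call $X_p$ the corresponding space. Let $\mathcal S$ be the set of $F(x,v)$ such that $x\mapsto F(x,\cdot)$ is $C^\infty$ with values in every $X_p$. No regularity in $v$ is required. The functions $F_j,G_j$ below do not depend on $\e$ and are constructed in Section \ref{expansion}. In particular $F_0=M$, and the $G_j$ decay exponentially.

\begin{theorem}\label{th1}
Let $0\le\Fin\in\mathcal S$ have positive density at every point. Let $U$ solve \eqref{limit} with $U(0)=\cU[\Fin]$, and let $I=[0,\bar t]$ with $0<\bar t<t_*$. For every sufficiently large $p$ and every $n\ge0$ there are $\e_0,C,\lambda>0$ with the following property. For $\e\le\e_0$, equation \eqref{main} has a unique solution $F^\e$ on $I$ which is bounded in $X_p$ and has initial value $\Fin$. This solution is non negative, and for $t\in I$
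\begin{gather}
|F^\e(t)-M(t)|_p\le C\big(\e\,e^{-\lambda t}+e^{-\lambda t/\e^2}\big),\label{est1}\\
\Big|F^\e(t)-\sum_{j=0}^n\e^j\big[F_j(t)+G_j(t/\e^2)\big]\Big|_p\le C\e^{n+1}e^{-\lambda t}.\label{est2}
\end{gather}
\end{theorem}

The factors $e^{-\lambda t}$ matter only in the next statement. We denote by $[U]_{\rm BMO}$ the supremum, over all balls of $\R^3$, of the mean oscillation of the periodic extension of $U$. The conserved average $\int_\Omega U\,dx$ is called $\bar U$.

\begin{theorem}\label{th2}
For every compact convex $\cK\subset\cO$ there is $\eta=\eta(\cK,\alpha)>0$ with the following property. Suppose that at some time $t_0\in[0,t_*)$
\begin{equation}\label{bmo}
U(t_0,\Omega)\subset\cK,\qquad [U(t_0)]_{\rm BMO}\le\eta .
\end{equation}
Then $t_*=\infty$, $U\to\bar U$ exponentially, and Theorem \ref{th1} holds with $I=[0,\infty)$.
\end{theorem}

Condition \eqref{bmo} concerns only two moments of the distribution. It holds if $\|\nabla U(t_0)\|_{L^3}$ is small. Since a smooth logarithmic cutoff can pass from $0$ to $1$ with an arbitrarily small gradient in $L^3$, the profile may take any two prescribed values in $\cO$.

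For prepared data we can also allow the rough perturbations and the Gaussian norm of \cite{EGLM}.

\begin{theorem}\label{th3}
Let $U$ be a smooth solution of \eqref{limit}. Let $I=[0,\bar t]$ with $\bar t<t_*$, or $I=[0,\infty)$ if \eqref{bmo} holds. Let $F_1,F_2$ be Hilbert terms as in Proposition \ref{terms}(i), and let $p$ be large. There is $\eta_0>0$ such that, for small $\e$, every datum
\[
F^\e(0)=\big(M+\e F_1+\e^2F_2\big)(0)+\e^{5/2}\sqrt{M(0)}\,f\ge0,\qquad \|f\|_{L^2}+\e^{3/2}|f|_5\le\eta_0,
\]
gives a unique solution on $I$ bounded in $X_p$. If $I=[0,\infty)$ we assume here that $\sqrt{M(0)}f$ has zero total mass and energy. The solution is non negative and $|F^\e(t)-M(t)|_p\le C\e e^{-\lambda t}$.

Let moreover $\gamma=e^{-a|v|^2}m_5$ with $0<a<1/(2\sup T)$. If $\|F^\e(0)-M(0)\|_\gamma=O(\e)$, then $\|F^\e(t)-M(t)\|_\gamma\le C\e e^{-\lambda t}$ on $I$.
\end{theorem}

When $\sup T<2\inf T$ one can take $a\ge1/(4\inf T)$. This gives the estimate of \cite{EGLM} for smooth $U$, with no smallness assumption on its derivatives.

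\begin{remark}
The norm of \cite{EGLM} cannot be kept in general. Let $\Fin=M(0)$, with $\max T(0)>2\min T(0)$. Duhamel's formula gives $F^\e(t,x,v)\ge e^{-C\vv t/\e^2}\Fin(x-tv/\e,v)$. For small $t>0$ there are numbers $T_1>2T_2$ and balls on which $T(0)\ge T_1$ and $T(t)\le T_2$ respectively. If $x$ is in the second ball, the velocities for which $x-tv/\e$ is in the first form a periodic open set. On this set $(F^\e)^2/M\to\infty$ as $|v|\to\infty$. Thus $\|M^{-1/2}(F^\e-M)\|_{L^2}=\infty$.
\end{remark}

\begin{remark}
By \eqref{est2} with $n=1$, the order $\e$ in \eqref{est1} is sharp whenever $\nabla U\ne0$. It also follows that the currents $\e^{-1}\int v\psi F^\e dv$ converge to $-A(U)\nabla U$ at rate $\e$, away from $t=0$. We do not prove that $t_*=\infty$ for all data. Such a statement appears without proof in \cite{EGLM}, and we do not use it. Our constants are not explicit and are not uniform as $\alpha\to0$.
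\end{remark}

\section{Strategy of the proof}

We use a Hilbert expansion with a remainder $R$, as in Caflisch \cite{Ca}, together with an initial layer, as in Lachowicz \cite{La}. The remainder is controlled by the $L^2$--$L^\infty$ method of \cite{Guo,GJJ}, which is also the method of \cite{EGLM}.

The first difficulty is the choice of the weight. The operator $\cL$ is symmetric for the norm $\|R/\sM\|_{L^2}$, but the transport of this weight produces a term of size $\e^{-1}|v|^3|\nabla T|$. We use instead
\begin{equation}\label{omega}
\omega=\sM+\delta m_k ,
\end{equation}
with $k$ large and $\delta=\e^2$. Now $|\nabla\log\omega|\le C|\log\e|$, so the cubic growth disappears. We show that $\cL$ is still coercive for the norm $\|R/\omega\|_{L^2}$, up to an error $O(\delta)$. The part of the transport term which is quadratic in the conserved quantities vanishes by parity, as observed in \cite{EGLM}. The result is a closed $L^2$ inequality. It needs no small gradients and no bound on the temperature ratio, and it accepts polynomial tails. It also has no $L^\infty$ source term, which is the obstacle to long times pointed out in \cite{EGLM}. The gain of a factor $1/k$ for polynomial weights goes back to Carleman and Povzner; see \cite{Car,Po,GMM}. Weights joining a Maxwellian to a slower tail have been used to treat boundary conditions in \cite{CM}.

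The second difficulty is that the gain term $\beta|v|\sS$ of $\cD$ is not compact. In the $L^\infty$ estimate we use the fact that two consecutive free flights at a given speed produce a square integrable distribution of positions.

The third difficulty is the initial layer, which is of size one and fully non linear. We prove exponential relaxation for the homogeneous equation. Up to a time $O(\e^2|\log\e|)$ we then use a crude stability bound. This loses a fixed power of $\e$, which we recover by expanding to a higher order. After that time the layer is negligible and the weight \eqref{omega} takes over.

\section{The expansion}\label{expansion}

From now on $I=[0,\bar t]$ with $\bar t<t_*$, or $I=[0,\infty)$ under \eqref{bmo}. Define
\[
\Pi R=M\,\psi\cdot\sC^{-1}\cU[R],\qquad R^\perp=R-\Pi R .
\]
Then $\cU[R^\perp]=0$, $\cL\Pi=0$ and $\nabla M=M\psi\cdot\sC^{-1}\nabla U$.

Inserting $\sum\e^jF_j(t)$ in \eqref{main}, with $F_0=M$ and $F_{-1}=0$, gives
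\begin{equation}\label{outer}
\cL F_j=-\pt_tF_{j-2}-v\cdot\nabla F_{j-1}+\sum_{i=1}^{j-1}Q(F_i,F_{j-i}),\qquad j\ge1 .
\end{equation}
This determines $F_j^\perp$, provided that the right side has zero mass and energy. For $j=1$ this is true by parity, and $F_1^\perp=-\cL^{-1}(v\cdot\nabla M)$. With $U_j=\cU[F_j]$, the condition at order $j+2$ is
\begin{equation}\label{solv}
\pt_tU_j+\nabla\cdot\int v\psi F_{j+1}^\perp\,dv=0 .
\end{equation}
For $j=0$ it is \eqref{limit}. For $j\ge1$ we express $F_{j+1}^\perp$ by \eqref{outer}. The function $\cL^{-1}Q(\Pi F_1,\Pi F_j)$ is radial and carries no current. Hence, even for $j=1$, the equation is linear:
\begin{equation}\label{Uj}
\pt_tU_j=\nabla\cdot\big(A(U)\nabla U_j+b\,U_j+f_j\big).
\end{equation}
Here $b$ is linear in $\nabla U$, with coefficients smooth in $U$, and $f_j$ is determined by $F_0,\dots,F_{j-1}$. The initial values $U_j(0)$ are free.

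For short times we put $\tau=t/\e^2$ and insert $\sum\e^j\Phi_j(\tau)$ instead. With $\Phi_{-1}=0$ we get
\begin{equation}\label{inner}
\pt_\tau\Phi_j+v\cdot\nabla\Phi_{j-1}=\sum_{i=0}^jQ(\Phi_i,\Phi_{j-i})+\cD\Phi_j ,
\end{equation}
with $\Phi_0(0)=\Fin$ and $\Phi_j(0)=0$ for $j\ge1$. Taylor expansion of \eqref{outer} at $t=0$ shows that the polynomials
\[
P_j(\tau)=\sum_{i+2l=j}\frac{\tau^l}{l!}\,\pt_t^lF_i(0)
\]
also solve the equations \eqref{inner}. The layer terms are $G_j=\Phi_j-P_j$.

Let $\mathcal G$ be the class of functions which are smooth in $(t,x)\in I\times\Omega$ with values in every $X_p$, and such that each derivative obeys $|\pt_{t,x}^\ell F|\le Ce^{-\lambda t}M^q$ for every $q\in(0,1)$. The constants $C,\lambda>0$ may depend on $\ell$ and $q$. Let $\mathcal E$ be the class of functions $G(\tau)\in\mathcal S$ such that $e^{\lambda\tau}|\pt_x^\ell G(\tau)|_p$ is bounded for all $\ell$, $p$ and $\lambda<\lambda_*$. The number $\lambda_*>0$ is fixed in Lemma \ref{hom}.

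\begin{proposition}\label{terms}
(i) Given smooth $U_j(0)$, $j\ge1$, with zero mean if $I=[0,\infty)$, the equations \eqref{outer} have solutions $F_j\in\mathcal G$.

(ii) Let $\Fin$ be as in Theorem \ref{th1}. Then the $\Phi_j$ exist for all $\tau\ge0$, and $\nu_{\Phi_0}\ge c\vv$. The $U_j(0)$ can be chosen, with zero mean, so that $G_j\in\mathcal E$ for every $j\ge0$.
\end{proposition}

The proof is given in Section \ref{secterms}.

\section{Proofs}

\subsection{General setup}
In this subsection $U$ ranges over a compact subset of $\cO$, and all constants are uniform on that set. We write
\[
\cL=\nu-K-\cD,\qquad \nu=\nu_M\ge\nu_0\vv,\qquad KR=2Q^+(M,R)-M\nu_R .
\]
We also put $\bar KR=2Q^+(M,R)+M\nu_R$ and $|Q|=Q^++Q^-$. Carleman's representation reads
\begin{equation}\label{carl}
Q^+(f,g)(v)=2\int dv'\,\frac{f(v')}{|v-v'|}\int_{E(v,v')}g(w')\,d\Sigma(w'),
\end{equation}
where $E(v,v')$ is the plane through $v$ orthogonal to $v-v'$, and $w=v'+w'-v$. On this plane $|w'|^2\ge|v|^2-|v'|^2$. Hence the kernel of $K$ satisfies
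\begin{equation}\label{kernel}
|\mathsf k(v,w)|\le\frac{C}{|v-w|}\min\Big\{1,\frac{M(v)}{M(w)}\Big\}+CM(v)|v-w| ,
\end{equation}
and in particular
\begin{equation}\label{Kpoint}
|KR(v)|\le C\int\big(|v-w|^{-1}+\langle w\rangle\big)|R(w)|\,dw\le C\|\vv^3R\|_{L^2_v}.
\end{equation}
Let $Q^+_<$ be the part of $Q^+$ where $|v'|\le|w'|$, so that $Q^+(f,g)=Q_<^+(f,g)+Q^+_<(g,f)$.

\begin{lemma}\label{coll}
There is an absolute constant $C_0$ such that, for $p\ge6$ and $f\ge0$,
\begin{gather}
Q_<^+(f,m_p)\le\Big(\frac{C_0}p\|f\|_{L^1}\vv+C_p\big(|f|_0+\|\vv^2f\|_{L^1}\big)\vv^{2/3}\Big)m_p,\label{tame}\\
2Q^+(f,m_p)+f\nu_{m_p}\le\Big(\frac{2C_0}p\|f\|_{L^1}\vv+C_p|f|_{p+1}\vv^{2/3}\Big)m_p,\label{poly}
\end{gather}
and $|Q|(m_p,m_p)\le C_p\vv m_p$. If $\gamma=e^{-a|v|^2}m_p$ with $p\ge0$ and $0<a<1/(2T)$, then
\begin{equation}\label{gauss}
|Q|(\gamma,\gamma)\le C\vv\gamma,\qquad\bar K\gamma\le C\gamma .
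\end{equation}
\end{lemma}

\begin{proof}
The integral of $m_p$ over the part of a plane where $|w'|\ge r$ is at most $\frac{2\pi}{p-2}\langle r\rangle^{2-p}$. Consider first the region $|v|\ge1$, $|v'|\le|v|/\sqrt p$ in \eqref{carl}. There we may take $r^2=(1-1/p)|v|^2$, so that $\langle r\rangle^{2-p}\le2\vv^{2-p}$, and we have $|v-v'|\ge\vv/3$. This gives the first term of \eqref{tame}.

In the remaining region $\vv\le C_p\langle v'\rangle$. The condition $|v'|\le|w'|$ gives $|w'|^2\ge|v|^2/2$, so the plane integral is at most $C_p\vv^{2-p}$. Splitting at $|v-v'|=\vv^{-2/3}$, we bound the integral of $f(v')/|v-v'|$ over this region by $C_p(|f|_0+\|\vv^2f\|_{L^1})\vv^{-4/3}$. This proves \eqref{tame}. The bound on $|Q|(m_p,m_p)$ follows. So does \eqref{poly}, because $Q_<^+(m_p,f)\le|f|_{p+1}Q^+_<(m_p,m_{p+1})\le C_p|f|_{p+1}m_p$.

For \eqref{gauss} we use conservation of energy and $\vv\le\langle v'\rangle\langle w'\rangle$. They give $\gamma(v')\gamma(w')\le\gamma(v)e^{-a|w|^2}$ and
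\[
M(v')\gamma(w')\le C\gamma(v)\,\langle v'\rangle^pe^{-(\frac1{2T}-a)|v'|^2}e^{-a|w|^2}.
\]
For fixed $v,v'$ the variable $w$ runs over a plane in \eqref{carl}, so $Q^+(M,\gamma)\le C\gamma$. The loss terms are immediate.
\end{proof}

Consequently, for $p$ and $k$ large, each of the weights $W=m_p$, $W=\gamma$ and $W=\omega m_5$ satisfies
\begin{equation}\label{W}
|Q|(W,W)\le C\vv W,\qquad\bar KW\le\big(\tfrac18\nu+C\big)W ,
\end{equation}
uniformly in $\delta\in[0,1]$. For the last weight, write $W=\sM m_5+\delta m_{k+5}$ and use $\sM m_5\le Cm_{k+5}$ in the mixed terms. In particular $\bar KW\le\frac14\nu W$ for $|v|$ larger than some $N$. All these weights are radial, so multiplication by them commutes with $\cD$.

Let $\cT=\pt_\tau+\e v\cdot\nabla=\e^2\pt_t+\e v\cdot\nabla$. The next three lemmas apply also to the homogeneous equation, where $\cT=\pt_\tau$.

\begin{lemma}\label{mp}
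Let $c\vv\le\kappa(\tau,x,v)\le C\vv$. If $h(0)$ and $g/\kappa$ are bounded, the equation $\cT h+\kappa h=\cD h+g$ has a unique bounded solution, and
\[
\|h\|_{L^\infty}\le Z:=\max\{\|h(0)\|_{L^\infty},\|g/\kappa\|_{L^\infty}\}.
\]
The bound also holds for a bounded $h\ge0$ which satisfies Duhamel's formula with the sign $\le$.
\end{lemma}

\begin{proof}
Write Duhamel's formula with absorption rate $\kappa+\beta|v|$ and source $\beta|v|\sS h+g$. It defines a contraction in $L^\infty$ with ratio $\vartheta=\beta/(\beta+c)$. If $\|h\|_{L^\infty}>Z$, the same formula gives $\|h\|_{L^\infty}\le\vartheta\|h\|_{L^\infty}+(1-\vartheta)Z$, which is absurd.
\end{proof}

\begin{lemma}\label{short}
Let $W$ be a radial weight with $|Q|(W,W)\le C\vv W$. Suppose that, for $0\le\tau\le\tau_1$,
\begin{equation}\label{H}
\begin{gathered}
c\vv\le\nu_\Phi\le C\vv,\qquad|\cT\log W|\le\tfrac18\nu_\Phi,\\
2Q^+(|\Phi|,W)+|\Phi|\nu_W\le\big(\tfrac14\nu_\Phi+C\big)W .
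\end{gathered}
\end{equation}
There are $\Lambda_0,\eta_1,C_*$, depending only on $c$ and $C$, with the following property. Let $\Lambda\ge\Lambda_0$, $\iota\in\{0,1\}$ and $z=\|R(0)\|_W+\sup_\tau\|g\|_{(\Lambda+\vv)W}$. If $\iota e^{\Lambda\tau_1}z\le\eta_1$, the equation
\[
\cT R=2Q(\Phi,R)+\cD R+\iota Q(R,R)+g
\]
has a solution on $[0,\tau_1]$ with $\|R(\tau)\|_W\le C_*e^{\Lambda\tau}z$. It is the only solution which is bounded in $\|\cdot\|_W$ and has $\iota\|R\|_W\le C_*\eta_1$.
\end{lemma}

\begin{proof}
Given $R$, solve
\[
\cT\tilde R+\nu_\Phi\tilde R-\cD\tilde R=2Q^+(\Phi,R)-\Phi\nu_R+\iota Q(R,R)+g .
\]
Apply Lemma \ref{mp} to $e^{-\Lambda\tau}\tilde R/W$, for which $\kappa\ge\Lambda+\frac78\nu_\Phi$. In the norm $\sup_\tau e^{-\Lambda\tau}\|\cdot\|_W$, the map $R\mapsto\tilde R$ sends $0$ to a function of norm at most $C_*z/2$. On the set $\iota\|R\|_W\le C_*\eta_1$ its Lipschitz constant is at most
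\[
\sup\frac{\frac14\nu_\Phi+C+2CC_*\eta_1\vv}{\Lambda+\frac78\nu_\Phi}.
\]
This is at most $\frac12$ for $\Lambda_0$ large and $\eta_1$ small.
\end{proof}

By \eqref{poly}, condition \eqref{H} holds with $W=m_p$ whenever
\begin{equation}\label{Hp}
\nu_\Phi\ge c\vv,\qquad\|\Phi\|_{L^1_v}\le C_1,\qquad\sup_\tau|\Phi|_{p+1}<\infty,\qquad p\ge p_0(c,C_1).
\end{equation}

\begin{lemma}\label{pos}
Let $F$ solve $\cT F=Q(F,F)+\cD F$ and satisfy \eqref{Hp}. Then $F$ is the only solution bounded in $X_{p+1}$ with its initial value. If $F(0)\ge0$, then $F\ge0$.
\end{lemma}

\begin{proof}
The difference $R$ of two solutions satisfies $|R(\tau)|_p\le C\tau$, by integration of the equation along trajectories. By Lemma \ref{short} with $\Phi=F$ it vanishes on a short interval, and we iterate. Next, $Q^+(F,F)\ge-2Q^+(|F|,F_-)$, where $F_-$ is the negative part. Hence $e^{-\Lambda\tau}F_-/m_p$ is a subsolution in Lemma \ref{mp}. For large $\Lambda$, \eqref{H} shows that its supremum is at most half of itself.
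\end{proof}

We come to the basic estimate. With $\omega$ as in \eqref{omega}, put
\[
(R,S)=\int RS\,\omega^{-2},\qquad\|R\|_2^2=(R,R),\qquad\|R\|_{2,\pm}=\|\vv^{\pm1/2}R\|_2 .
\]
The integral is over $v$ in the next two lemmas, and over $(x,v)$ from Section \ref{seclin} on.

\begin{lemma}\label{coer}
If $k$ is large enough, there are $\lambda_0,\delta_0,C>0$ such that, for $0<\delta\le\delta_0$,
\begin{gather}
\|Q(B,R)\|_{2,-}\le C\|B\|_{\omega m_5}\|R\|_{2,+},\qquad\|\cL R\|_{2,-}\le C\|R\|_{2,+},\label{bil}\\
(\cL R,R)\ge\lambda_0\|R\|^2_{2,+}\qquad\text{if }\cU[R]=0,\label{gap}\\
|(S,\Pi R)|\le C\delta\,\|S\|_{2,-}\,|\cU[R]|\qquad\text{if }\cU[S]=0.\label{orth}
\end{gather}
\end{lemma}

\begin{proof}
We use Schur's test in the following form. If $\int|\mathsf j(v,w)|dw\le\theta_1(v)$ and $\int|\mathsf j(v,w)|dv\le\theta_2(w)$, then
\[
\Big|\iint\mathsf j(v,w)f(w)g(v)\Big|\le\|\theta_2^{1/2}f\|_{L^2}\|\theta_1^{1/2}g\|_{L^2}.
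\]

\emph{Proof of \eqref{bil}.} Lemma \ref{coll} gives $Q^+(\omega m_5,\omega)\le C\vv\omega$. Since $|v'|^2\le|v|^2+|w|^2$, we have $\omega(v)\omega(w)\le C\omega(v')$, and therefore
\[
\iint|v-w|\,\frac{\omega(w)m_5(w)}{\omega(v')}\,d\sigma\,dw\le\frac{C\vv}{\omega(v)}.
\]
These are the two Schur bounds for $h\mapsto\omega^{-1}Q^+(\omega m_5,\omega h)$, with $\theta_i=C\vv$. For the loss terms we use $|\nu_B|\le C\vv\|B\|_{\omega m_5}$ and $|\nu_R|\le C\vv\|R\|_2$. Taking $B=M$ gives the bound on $\cL$, the contribution of $\cD$ being obvious.

\emph{Proof of \eqref{orth}.} As $\cU[S]=0$, we have
\[
(S,\Pi R)=\int S\,\psi\cdot\sC^{-1}\cU[R]\,\big(M\omega^{-2}-1\big)dv .
\]
Now use $|M\omega^{-2}-1|\le2\delta m_k/\omega$ and the Schwarz inequality.

\emph{Proof of \eqref{gap}.} Let $K_\delta h=\omega^{-1}K(\omega h)$ for $0\le\delta\le1$, and let $\theta(v)=\frac{C_1}k\vv+C_k\vv^{2/3}$. For suitable constants, with $C_1$ independent of $k$, Lemma \ref{coll} gives $\bar K\omega\le\theta\omega$.

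The adjoint of $\bar K$ in the unweighted $L^2$ space is
\[
\bar K^*\phi(v)=\iint|v-w|M(w)\phi(v')\,d\sigma\,dw+\nu_{M\phi}(v).
\]
We claim that $\bar K^*\phi\le\theta\phi$ for $\phi=M^{-1/2}$ and for $\phi=\vv^k$. In the first case detailed balance gives $\bar K^*M^{-1/2}=M^{-1}\bar K\sM\le CM^{-1/2}$. In the second, let $\mathsf e=|v|^2+|w|^2$. When $\sigma$ is uniform on the sphere, $|v'|^2$ is uniform on a subinterval of $[0,\mathsf e]$ centered at $\mathsf e/2$. By convexity, for $\mathsf e\ge1$,
\[
\frac1{4\pi}\int\langle v'\rangle^kd\sigma\le\frac1{\mathsf e}\int_0^{\mathsf e}(1+s)^{k/2}ds\le\frac4{k+2}\big(\vv^k+C_k\vv^{k-2}\langle w\rangle^k\big),
\]
and the claim follows. Since
\[
\omega^{-1}\le\min\{M^{-1/2},\delta^{-1}\vv^k\}\le2\omega^{-1},
\]
we obtain $\bar K^*\omega^{-1}\le2\theta\omega^{-1}$.

Choose $N$ such that $\theta\le2C_1\vv/k$ for $|v|\ge N$. By Schur's test, the part of the kernel of $K_\delta$ where $|v|,|w|\ge N$ contributes at most $\frac{3C_1}k\|\vv^{1/2}h\|_{L^2}^2$ to $|\int hK_\delta h|$, for every $\delta\in[0,1]$. By \eqref{kernel}, the rest of the kernel $\mathsf k(v,w)\omega(w)/\omega(v)$ is bounded, uniformly in $\delta$, by
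\[
C_N\mathbf 1_{|v|\le N}\big(|v-w|^{-1}+\langle w\rangle\big)m_k(w)+C_N\mathbf 1_{|w|\le N}\big(|v-w|^{-1}+\vv\big)m_k(v).
\]
This function is square integrable. By dominated convergence, this part of $K_\delta$ converges in Hilbert--Schmidt norm as $\delta\to0$, uniformly in $U$. Hence
\begin{equation}\label{close}
\Big|\int h\,(K_\delta-K_0)h\Big|\le\Big(\frac{6C_1}k+o(1)\Big)\|\vv^{1/2}h\|_{L^2}^2\qquad\text{as }\delta\to0 .
\end{equation}

The operator $\nu-K_0$ is the usual linearized hard sphere operator. Write $h=\mathbf Ph+b\cdot v\sM+g$, where $\mathbf P$ is the orthogonal projector on the span of $\psi\sM$ and $g$ is orthogonal to all five collision invariants. The classical spectral inequality \cite{CIP} is $\int h(\nu-K_0)h\ge c\|\vv^{1/2}g\|_{L^2}^2$. Moreover
\[
-\int h\cD h=\beta\int|v|(h-\sS h)^2,\qquad h-\sS h=b\cdot v\sM+g-\sS g .
\]
Thus the two quadratic forms together control $|b|^2$, and
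\begin{equation}\label{gap0}
\int h(\nu-K_0-\cD)h\ge c'\|\vv^{1/2}(h-\mathbf Ph)\|_{L^2}^2,
\end{equation}
with $c'$ independent of $k$.

Finally let $h=R/\omega$, so that $(\cL R,R)=\int h(\nu-K_\delta-\cD)h$. If $\cU[R]=0$, then $\int\psi\sM h=-\delta\int\psi m_kh$, and so $\|\vv^{1/2}\mathbf Ph\|_{L^2}\le C\delta\|h\|_{L^2}$. Inequality \eqref{gap} follows from \eqref{close} and \eqref{gap0}, by taking first $k$ large and then $\delta$ small.
\end{proof}

\begin{lemma}\label{hom}
There is $\lambda_*>0$ with the following property. Let $W=m_p$ with $p$ large, or $W=M^q$ with $0<q<1$. If $\pt_\tau R+\cL R=g$ and $\cU[R(0)]=\cU[g]=0$, then for $0\le\lambda\le\lambda_*$
\begin{equation}\label{homest}
\sup_\tau e^{\lambda\tau}\|R\|_W\le C_W\Big(\|R(0)\|_W+\sup_\tau e^{\lambda\tau}\|g\|_{\vv W}\Big).
\end{equation}
On functions with $\cU[g]=0$ the inverse $\cL^{-1}$ exists and is bounded for $\|\cdot\|_W$. If such a $g$ is smooth in a parameter with values in every $X_p$, and $U$ is smooth in that parameter, then so is $\cL^{-1}g$, and
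\begin{equation}\label{dL}
\pt\cL^{-1}g=\cL^{-1}\big[\pt g+2Q(\pt M,\cL^{-1}g)\big].
\end{equation}
\end{lemma}

\begin{proof}
The solution exists by Lemma \ref{short}, and $\cU[R]=0$ at all times. Fix $k$ and $\delta=\delta_0$ in Lemma \ref{coer}, take $p\ge k+5$, and put $\lambda_*=\frac14\min\{\lambda_0,\nu_0\}$. By \eqref{gap},
\[
\frac d{d\tau}\|R\|_2^2\le-\lambda_0\|R\|_2^2+C\|g\|_{2,-}^2 ,
\]
so $e^{\lambda\tau}\|R\|_2$ is bounded by the right side of \eqref{homest}. By \eqref{W} and \eqref{Kpoint},
\[
|KR|\le\big(\tfrac14\nu\|R\|_W+C\|R\|_2\big)W .
\]
Lemma \ref{mp}, applied to $e^{\lambda\tau}R/W$ with $\kappa=\nu-\lambda$, now gives \eqref{homest}. The inverse is $\int_0^\infty e^{-\tau\cL}d\tau$. The constraint $\cU[g]=0$ does not depend on $U$, so smoothness and \eqref{dL} follow from the identity
\[
\cL_U^{-1}-\cL_{U'}^{-1}=\cL_U^{-1}(\cL_{U'}-\cL_U)\cL_{U'}^{-1}.\qedhere
\]
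\end{proof}

This proves that $A$ is smooth. The matrix $\mathsf L$ is symmetric and positive definite because $\cL$ is symmetric in $L^2(M^{-1}dv)$ and satisfies \eqref{gap0}.

\subsection{The terms of the expansion}\label{secterms}
We begin with the homogeneous equation, in which $x$ is a parameter and $M=M(0)$.

\begin{proposition}\label{relax}
The equation $\pt_\tau\Phi_0=Q(\Phi_0,\Phi_0)+\cD\Phi_0$, $\Phi_0(0)=\Fin$, has a global non negative solution with $\nu_{\Phi_0}\ge c\vv$, and $G_0=\Phi_0-M\in\mathcal E$. Moreover, suppose that
\begin{equation}\label{linlayer}
\pt_\tau G=2Q(\Phi_0,G)+\cD G+g,\qquad g\in\mathcal E,\quad G(0)\in\mathcal S .
\end{equation}
If $\cU[G(0)]+\int_0^\infty\cU[g]\,d\tau=0$, then $G\in\mathcal E$.
\end{proposition}

\begin{proof}
In this proof we write $F$ for $\Phi_0$. All bounds are uniform in $x$.

\emph{Step 1: a priori bounds.} Let $F\ge0$ be a solution on a bounded interval, bounded in $X_p$ for some large $p$. Mass and energy are conserved. The entropy $H(F)=\int F\log F$ satisfies
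\[
H(F(\tau))+\int_s^\tau\mathcal I(F)\le H(F(s)).
\]
Here $\mathcal I$ is the sum of the dissipations of $Q$ and $\cD$, two integrals of expressions $(a-b)\log(a/b)$. To justify the inequality, differentiate $H(F+\theta e^{-|v|^2})$, which produces an error $O(\theta|\log\theta|)$, and use Fatou's lemma as $\theta\to0$. The bounds on mass, energy and entropy prevent concentration. Hence $\nu_F\ge c\vv$, with $c$ depending only on $\Fin$.

We bound $F$ by Carleman's method. Let $\Theta(f)$ be the supremum, over all directions, of the $L^\infty$ norm of the one dimensional marginal of $f$. In a collision $v'$ is uniform on a sphere of diameter $|v-w|$, whose marginals have density at most $1/|v-w|$. Thus $\Theta(Q^+(F,F))\le2\pi\rho^2$. A direct computation gives $\Theta(|v|\sS F)\le\rho/2$. By Duhamel's formula, $\Theta(F)\le C$ uniformly in time. Then \eqref{carl} gives
\[
Q^+(F,F)\le C\int\frac{F(v')}{|v-v'|}\,dv'\le C|F|_0^{1/3},
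\]
and Lemma \ref{mp} yields $|F|_0\le C$.

Now let $p'\ge p$ and $W=m_{p'}+\theta m_p$ with $\theta>0$. If $p$ is large in terms of $c$ and $\sup\rho$, \eqref{tame} gives
\[
Q^+(F,F)=2Q^+_<(F,F)\le\tfrac12\nu_F\|F\|_WW\qquad\text{for }|v|\ge N_{p'} .
\]
For smaller velocities $Q^+(F,F)\le C\le C_{p'}W$. By Lemma \ref{mp}, $\|F\|_W\le C_{p'}$. Letting $\theta\to0$, we see that $F$ is bounded in every $X_{p'}$, with bounds independent of the time interval.

\emph{Step 2: existence.} Apply Lemma \ref{short} with the constant background $\Phi=\Fin$, with $R(0)=0$, $g=Q(\Phi,\Phi)+\cD\Phi$ and $\tau_1=1/\Lambda$. Here $z=O(1/\Lambda)$, so for large $\Lambda$ we get a local solution. It is non negative by Lemma \ref{pos}. By Step 1 the construction can be repeated with a fixed time step.

\emph{Step 3: convergence.} Take any sequence $x_n$. There are $\tau_n\le n$ such that $f_n=F(\tau_n,x_n)$ has $\mathcal I(f_n)\le C/n$. By the Schwarz inequality, $Q(f_n,f_n)\to0$ in $L^1$. The sequence $Q^+(f_n,f_n)$ is precompact in $L^1$, by Step 1 and the regularity theorem for the gain term \cite{Li,BD}:
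\[
\|\nabla_vQ^+(f,f)\|_{L^2}\le C\|\vv^2f\|_{L^2}^2 .
\]
The functions $\nu_{f_n}$ are uniformly Lipschitz and bounded below. Hence a subsequence of
\[
f_n=\frac{Q^+(f_n,f_n)-Q(f_n,f_n)}{\nu_{f_n}}
\]
converges in $L^1$ and almost everywhere. By Fatou's lemma the limit has zero dissipation, so it is a radial Maxwellian. Its mass and energy are $\lim U(0,x_n)$.

By dominated convergence and the monotonicity of $H$, we get $H(F(n,x_n))-H(M_{U(0,x_n)})\to0$ along the subsequence. As $x_n$ was arbitrary, the relative entropy of $F(\tau)$ with respect to $M$ tends to zero uniformly in $x$. The Csisz\'ar--Kullback inequality gives $\sup_x\|G_0(\tau)\|_{L^1_v}\to0$.

Next,
\[
\pt_\tau G_0+\nu_FG_0-\cD G_0=Q^+(G_0,F+M)-M\nu_{G_0}.
\]
By \eqref{carl}, the right side is at most $C\int(|v-w|^{-1}+\langle w\rangle)|G_0(w)|dw$, which tends to zero uniformly. Lemma \ref{mp}, applied to $e^{cs/2}G_0(s)$ on $[\tau/2,\tau]$, gives $|G_0(\tau)|_0\to0$. By interpolation with Step 1, $|G_0(\tau)|_p\to0$ for all $p$.

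\emph{Step 4: exponential decay.} For $\theta\in\{\frac12,1\}$ consider
\[
\pt_\tau R=2Q(M+\theta G_0,R)+\cD R+g,\qquad\cU[R(0)]=\cU[g]=0 .
\]
Its solution satisfies \eqref{homest} with $W=m_p$. Indeed, on a bounded interval we use Lemma \ref{short}, since $M+\theta G_0$ satisfies \eqref{Hp}. Afterwards $|G_0|_p$ is small, and $2\theta Q(G_0,R)$ can be absorbed in \eqref{homest}. The choice $\theta=\frac12$, $g=0$, $R=G_0$ gives $|G_0|_p\le C_pe^{-\lambda_*\tau}$.

Lemma \ref{short}, applied to difference quotients, shows that $G_0$ is smooth in $x$. Each $\pt_x^\ell G_0$ solves the last equation with $\theta=1$. The source is a sum of terms $Q(\cdot,\cdot)$, each of which contains a derivative of $G_0$ of lower order. By induction $G_0\in\mathcal E$.

In \eqref{linlayer} we have $\cU[G](\tau)=-\int_\tau^\infty\cU[g]$, so $\Pi G\in\mathcal E$. The function $G^\perp$ solves \eqref{linlayer} with the source $g^\perp+2Q(G_0,\Pi G)$, which lies in $\mathcal E$ and has zero mass and energy. The same induction gives $G^\perp\in\mathcal E$.
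\end{proof}

The next lemma is in the spirit of the results on critical data in \cite{KL,Wa,SW}. See also \cite{Le} for the role of BMO in cross-diffusion systems.

\begin{lemma}\label{global}
If $\eta$ is small enough in \eqref{bmo}, then $t_*=\infty$, the range of $U$ lies in a compact subset of $\cO$, and $U-\bar U$ and each of its derivatives decay exponentially.
\end{lemma}

\begin{proof}
We may take $t_0=0$, and we regard $U$ as a periodic function on $\R^3$. Let $\cK'\subset\cO$ be a compact convex neighborhood of $\cK$. Suppose that on $(0,t_1]$
\begin{equation}\label{boot}
U\in\cK',\qquad|\nabla U|\le\theta t^{-1/2},
\end{equation}
where $\theta$ is small. This is true for small $t_1$. We show that both conditions improve.

Let $\chi_r$ be a non negative mollifier at scale $r$. Then $|U-\chi_r*U|\le C\theta rt^{-1/2}$ and, by the equation, $|\pt_t\chi_r*U|\le C\theta r^{-1}t^{-1/2}$. Taking $r=\sqrt t$ gives $|U(t)-\chi_r*U(0)|\le C\theta$. As $\cK$ is convex, $U$ stays within distance $C\theta$ of $\cK$. Taking $r=\sqrt{t-s}$ gives
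\[
|U(t)-U(s)|\le C\theta\sqrt{(t-s)/t}\qquad\text{for }t/4\le s\le t .
\]
After parabolic rescaling, therefore, $A(U)$ is uniformly H\"older continuous and $U$ has oscillation $O(\theta)$ on unit cylinders. Apply the interior $L^r$ estimates, and then the Schauder estimates, for parabolic systems \cite[Ch.~VII]{LSU} to $\pt_tU=A(U)\Delta U+\nabla A(U)\cdot\nabla U$. They give
\[
|\nabla^2U|+|\pt_tU|\le C\theta/t .
\]

Fix $(t,x_0)$ and let $A_*=A(U(t,x_0))$. For $s\le t$ we now have
\[
|U(s,x)-U(t,x_0)|\le C\theta\,\ell(s,x),\qquad\ell=1+\log(t/s)+|x-x_0|/\sqrt t .
\]
Write $\pt_sU-A_*\Delta U=\nabla\cdot f$ with $f=(A(U)-A_*)\nabla U$. Then $|f|\le C\theta^2\ell s^{-1/2}$ and $|\nabla f|\le C\theta^2\ell s^{-1}$. The kernel $\Gamma_s$ of $e^{sA_*\Delta}$ and its derivatives obey uniform Gaussian bounds, since $A_*$ is uniformly similar to a positive diagonal matrix. We have
\[
\nabla U(t)=\nabla\Gamma_t*U(0)+\int_0^{t/2}\nabla(\nabla\cdot\Gamma_{t-s}*f)\,ds+\int_{t/2}^t\nabla\Gamma_{t-s}*(\nabla\cdot f)\,ds .
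\]
At $x_0$ the first term is at most $C\eta t^{-1/2}$, because $\nabla\Gamma_t$ has zero integral. The other two are at most $C\theta^2t^{-1/2}$. Choose $\theta$ and then $\eta$ so that $C(\eta+\theta^2)\le\theta/2$. By continuity \eqref{boot} holds up to $t_*$, and so $t_*=\infty$.

The function $y=U-\bar U$ has zero mean, so $\|y\|_{L^\infty}\le Ct^{-1/2}$. For each integer $s\ge0$, the Gagliardo--Nirenberg inequalities give
\[
\|(A(U)-A(\bar U))\nabla y\|_{H^s}\le C_s\|y\|_{L^\infty}\|y\|_{H^{s+1}} .
\]
Take the $H^s$ scalar product of the equation with $\sC(\bar U)^{-1}y$. The matrix $\sC^{-1}A$ is positive definite, and for large $t$ the last expression is absorbed by the dissipation. Poincar\'e's inequality gives exponential decay in $H^s$. Time derivatives are estimated from the equation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{terms}]
(i) The first derivatives of $M$ belong to $\mathcal G$; if $I=[0,\infty)$ this uses Lemma \ref{global}. The class $\mathcal G$ is stable under derivatives and multiplication by $v$. It is stable under $Q$ by \eqref{gauss}, and under $\cL^{-1}$ by Lemma \ref{hom}.

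Suppose that $F_1,\dots,F_{j-1}\in\mathcal G$ and that \eqref{solv} holds up to the index $j-1$. Then $F_j^\perp\in\mathcal G$. The linear parabolic system \eqref{Uj} has smooth coefficients, hence a smooth solution on $I$. If $I=[0,\infty)$, then $A(U)-A(\bar U)$, $b$, $f_j$ and their derivatives decay exponentially, and $U_j$ has zero mean. The $H^s$ estimate just used shows that $U_j$ and its derivatives decay exponentially. Thus $F_j\in\mathcal G$.

(ii) The case $j=0$ is Proposition \ref{relax}. Suppose that $G_0,\dots,G_{j-1}\in\mathcal E$. For any choice of $U_j(0)$, the function $G_j$ has to solve \eqref{linlayer} with $G_j(0)=-F_j(0)$ and
\[
g=-v\cdot\nabla G_{j-1}+2Q(G_0,P_j)+\sum_{i=1}^{j-1}\big[Q(\Phi_i,\Phi_{j-i})-Q(P_i,P_{j-i})\big].
\]
This linear problem is solvable by Lemma \ref{short}. Since the $P_i$ are polynomials in $\tau$, we have $g\in\mathcal E$. Moreover $\cU[g]=-\nabla\cdot\int v\psi G_{j-1}dv$ does not depend on $U_j(0)$. The choice
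\[
U_j(0)=-\nabla\cdot\int_0^\infty d\tau\int v\psi\,G_{j-1}\,dv
\]
has zero mean and gives $G_j\in\mathcal E$, by Proposition \ref{relax}.
\end{proof}

\subsection{The linear problem}\label{seclin}
From now on $\delta=\e^2$, $k$ is large, and $W=\omega m_5$. Let
\[
d(t)=\|\nabla U\|_{L^\infty}+\|\pt_tU\|_{L^\infty}+\|U-\bar U\|_{L^\infty}.
\]
Then $d(t)\le Ce^{-\lambda t}$ on $I$, where $C$ need not be small. We have
\begin{equation}\label{logw}
|\nabla_{t,x}\log\omega|\le Cd\,\vv^2\frac{\sM}{\omega}\le Cd\min\{\vv^2,|\log\e|\}.
\end{equation}
Indeed, if $|v|^2\ge C'|\log\e|$ with $C'$ large, then $\vv^2\sM\le C\delta m_k$. In particular $|\cT\log W|\le C\e|\log\e|\vv$.

Consider, on an interval $[t_0,t_1]\subset I$, the equation
\begin{equation}\label{lin}
\pt_tR+\e^{-1}v\cdot\nabla R+\e^{-2}\cL R=2\e^{-1}Q(B,R)+S .
\end{equation}
The constants in the next two propositions do not depend on $\e$, $t_0$ or $t_1$.

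\begin{proposition}\label{L2}
There is $\eta_2>0$ such that the following holds for small $\e$. Let $R$ solve \eqref{lin} and be bounded in $\|\cdot\|_W$. Suppose that
\[
\|B(t)\|_W\le C_Be^{-\lambda t}+\eta_2,\qquad\|S(t)\|_W\le s_0e^{-\lambda t}.
\]
If $I=[0,\infty)$, suppose also that $\iint\psi R\,dx\,dv=0$ at all times. Then, for some $C,\lambda'>0$,
\[
\|R(t)\|_2\le Ce^{-\lambda'(t-t_0)}\big(\|R(t_0)\|_2+s_0\big).
\]
\end{proposition}

\begin{proof}
Put $h=R/\omega$ and $u=\cU[R]$, and write $\|u\|$ for the norm in $L^2(\Omega)$. Then $\|u\|\le C\|R\|_2$ and $\|\Pi R\|_{2,+}\le C\|u\|$. As $|h|\le Cm_5$, all the terms below are integrable, and integration along trajectories gives
\begin{multline*}
\frac12\frac d{dt}\|R\|_2^2+\e^{-2}(\cL R,R)\\
=-\iint h^2(\pt_t+\e^{-1}v\cdot\nabla)\log\omega+2\e^{-1}(Q(B,R),R)+(S,R).
\end{multline*}
Since $\cL R=\cL R^\perp$, Lemma \ref{coer} gives
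\begin{gather*}
(\cL R,R)\ge\lambda_0\|R^\perp\|_{2,+}^2-C\e^2\|u\|\,\|R^\perp\|_{2,+},\\
|(Q(B,R),R)|\le C\|B\|_W\big(\|u\|+\|R^\perp\|_{2,+}\big)\big(\|R^\perp\|_{2,+}+\e^2\|u\|\big).
\end{gather*}
In the transport term we split $h=\Pi R/\omega+R^\perp/\omega$. The functions $\Pi R/\omega$ and $\nabla\log\omega$ are radial in $v$, so
\[
\int(\Pi R/\omega)^2\,v\cdot\nabla\log\omega\,dv=0 .
\]
Also $|\Pi R/\omega|\le C|u|\vv^2\sM$. By \eqref{logw}, the transport term is therefore at most
\[
Cd\Big(\|u\|^2+\e^{-1}\|u\|\,\|R^\perp\|_{2,+}+\e^{-1}|\log\e|\,\|R^\perp\|_{2,+}^2\Big).
\]
Let $\zeta=d+\|B\|_W+\e$, which is bounded. For small $\e$, Young's inequality gives
\begin{equation}\label{energy}
\frac d{dt}\|R\|_2^2+\lambda_0\e^{-2}\|R^\perp\|_{2,+}^2\le C\zeta\|u\|^2+2\|S\|_2\|R\|_2 .
\end{equation}
As $\|S\|_2\le C\|S\|_W$, Gronwall's lemma ends the proof when $I$ is bounded.

If $I=[0,\infty)$, we recover the dissipation of $u$ with an elliptic test function, as in \cite{EGKM,DMS}. The current $J=\int v\psi R\,dv=\int v\psi R^\perp dv$ satisfies $\pt_tu+\e^{-1}\nabla\cdot J=\cU[S]$. Moreover
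\[
\int v_iv_j\psi\,\Pi R\,dv=\delta_{ij}\mathsf E(U)u,\qquad\mathsf E=\frac13\Big(\int|v|^2\psi\otimes\psi\,M\,dv\Big)\sC^{-1},
\]
and the matrix $\mathsf E$ is invertible. Since $u$ has zero mean, we can solve $-\Delta\phi=\mathsf E(\bar U)u$ on $\Omega$. Define $\mathcal J=\e\int J\cdot\nabla\phi\,dx$, summing over the two components. Then
\[
|\mathcal J|\le C\e\|R\|_2^2,\qquad\|\nabla\pt_t\phi\|\le C\big(\e^{-1}\|R^\perp\|_2+\|S\|_2\big).
\]
Multiplying \eqref{lin} by $\e\psi\,v\cdot\nabla\phi$ and using \eqref{bil}, we obtain
\begin{align*}
\frac{d\mathcal J}{dt}&\le-\int\mathsf E(U)u\cdot\mathsf E(\bar U)u\,dx+C\|u\|\big(\e^{-1}\|R^\perp\|_{2,+}+\|B\|_W\|u\|\big)\\
&\qquad+C\|R^\perp\|_2^2+C\|S\|_2\|R\|_2\\
&\le-(c-C\zeta)\|u\|^2+C\e^{-2}\|R^\perp\|_{2,+}^2+C\|S\|_2\|R\|_2 .
\end{align*}
Add a small multiple $c_1$ of this inequality to \eqref{energy}. The quantity $\mathcal H=\|R\|_2^2+c_1\mathcal J$ is equivalent to $\|R\|_2^2$, and
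\[
\mathcal H'\le-(c_2-C\zeta)\mathcal H+C\|S\|_2\mathcal H^{1/2}.
\]
Now $\zeta$ is bounded by an integrable function plus $\eta_2+\e$. The claim follows if $C(\eta_2+\e)\le c_2/2$.
\end{proof}

\begin{proposition}\label{Linf}
Let $V=W$, or let $V=\gamma$ as in Theorem \ref{th3}. Let $R$ solve $\cT R+\cL R=g$ on $[t_0,t_1]$ and be bounded in $\|\cdot\|_V$. For $0\le\lambda\le1$ and small $\e$,
\[
\sup_te^{\lambda(t-t_0)}\|R\|_V\le C\|R(t_0)\|_V+C\sup_te^{\lambda(t-t_0)}\Big(\|g\|_{\vv V}+\e^{-3/2}\|R\|_2\Big).
\]
\end{proposition}

\begin{proof}
Multiplication by $e^{\lambda(t-t_0)}$ adds to the source a term of relative size $\e^2\lambda$, which can be absorbed. So we take $\lambda=0$. Put
\[
Y=\sup_t\|R\|_V,\qquad Z=\|R(t_0)\|_V+\sup_t\|g\|_{\vv V},\qquad y=\sup_t\|R\|_2 .
\]
Apply Lemma \ref{mp} to $R/V$, with $\kappa=\nu+\cT\log V\ge\frac34\nu$. Using \eqref{W} for $|v|\ge N$, we get $Y\le CZ+\frac13Y+C\sup|KR|$. In the integral \eqref{Kpoint}, the regions $|w|\ge N'$ and $|v-w|\le1/N'$ contribute $o(1)Y$ as $N'\to\infty$. Hence we can fix $N'$ so that
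\begin{equation}\label{Y}
Y\le CZ+C\sup_{t,x}\int_0^{N'}r^2\,\mathsf h(t,x,r)\,dr ,
\end{equation}
where $\mathsf h(t,x,r)$ is the mean of $|R|$ on the sphere $|v|=r$.

Let $\mathsf q(t,x)=\|\vv^3R\|_{L^2_v}$. Then
\[
|KR|\le C\mathsf q,\qquad\mathsf q\le CY,\qquad\|\mathsf q(t)\|_{L^2}^2+\int_0^\infty r^2\|\mathsf h(t,\cdot,r)\|_{L^2}^2dr\le Cy^2 .
\]
Extend $\mathsf q$ and $\mathsf h$ by zero for $t<t_0$. Let $\varsigma_a$ be the uniform probability on the sphere of radius $a$ in $\R^3$, and define
\[
\mathcal A_r\phi(t)=\int_0^\infty e^{-\nu_0s}\,\varsigma_{\e sr}*\phi(t-\e^2s)\,ds .
\]
Write Duhamel's formula for $R$, with absorption rate $\nu+\beta|v|$, and average it over $|v|=r\le N'$. This gives $\mathsf h\le CZ+C\mathcal A_r[\mathsf q+r\mathsf h]$. Iterating once,
\begin{equation}\label{iter}
\mathsf h\le CZ+C\mathcal A_r\mathsf q+Cr\mathcal A_r^2[\mathsf q+r\mathsf h].
\end{equation}

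For the second term of \eqref{iter},
\begin{align*}
4\pi\int_0^{N'}r^2\,\varsigma_{\e sr}*\mathsf q\,dr&=\int_{|w|\le N'}\mathsf q(x-\e sw)\,dw\\
&\le C\min\big\{Y,(\e s)^{-3/2}(1+s)^{3/2}y\big\}.
\end{align*}
The factor $(1+s)^{3/2}$ accounts for periodicity. Splitting the $s$ integral at $s_1$, we see that this term contributes at most $Cs_1Y+C_{s_1}\e^{-3/2}y$ to \eqref{Y}.

For the third term, the measure $\varsigma_a*\varsigma_b$ has the density
\[
\frac1{8\pi ab|z|}\,\mathbf 1_{|a-b|\le|z|\le a+b},
\]
whose $L^2$ norm is at most $(ab)^{-3/4}$. Hence
\[
|\varsigma_{\e sr}*\varsigma_{\e s'r}*\phi|\le C(\e r)^{-3/2}(ss')^{-3/4}(1+s+s')^{3/2}\|\phi\|_{L^2(\Omega)} .
\]
The singularity in $s,s'$ is integrable. By the Schwarz inequality in $r$, this term contributes at most $C\e^{-3/2}y$ to \eqref{Y}. We conclude by choosing $s_1$ small.
\end{proof}

\subsection{The non linear problem}
Let $F^{(n)}=\sum_{j=0}^n\e^jF_j$, with $F_j$ as in Proposition \ref{terms}(i).

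\begin{proposition}\label{stab}
Let $n\ge4$. There are $\eta_3,C,\lambda>0$ such that the following holds for small $\e$. Let $t_0\in I$, and let $R_0$ satisfy
\[
z:=\|R_0\|_W+\e^{-3/2}\|R_0\|_2\le\eta_3\e ,
\]
the norms being those at time $t_0$. If $I=[0,\infty)$, let $R_0$ have zero total mass and energy. Then \eqref{main} has a solution $F^{(n)}+R$ on $I\cap[t_0,\infty)$ with $R(t_0)=R_0$, and
\begin{equation}\label{stabest}
\|R(t)\|_W+\e^{-3/2}\|R(t)\|_2\le C\big(z+\e^{n-5/2}\big)e^{-\lambda(t-t_0)} .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{outer}, $R$ has to solve \eqref{lin} with
\begin{gather*}
B=\e^{-1}\big(F^{(n)}-M+\tfrac12R\big),\\
S=-\e^{n-1}(\pt_tF_{n-1}+v\cdot\nabla F_n)-\e^n\pt_tF_n+\sum_{\substack{1\le i,l\le n\\ i+l>n}}\e^{i+l-2}Q(F_i,F_l).
\end{gather*}
Since $F_j\in\mathcal G$ for $j\ge1$, we have
\[
\|F^{(n)}-M\|_W\le C\e e^{-\lambda t},\qquad\|S\|_W\le C\e^{n-1}e^{-\lambda t}.
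\]
If $I=[0,\infty)$, the total mass and energy of $R$ remain zero, because those of both $F^{(n)}$ and $F^{(n)}+R$ are constant.

Suppose that a solution exists on $[t_0,t_1]$ with $\|R\|_W\le\eta_2\e$. Proposition \ref{L2} gives the bound on $\|R\|_2$ in \eqref{stabest}. Next apply Proposition \ref{Linf} with $g=2\e Q(B,R)+\e^2S$. By \eqref{W},
\[
\|g\|_{\vv W}\le C\e\|R\|_W+C\e^{n+1}e^{-\lambda t},
\]
and the first term is absorbed. So \eqref{stabest} holds on $[t_0,t_1]$, with a constant independent of $t_1$.

By \eqref{W} and \eqref{logw}, $\Phi=F^{(n)}$ and $W$ satisfy \eqref{H} for small $\e$. Lemma \ref{short} therefore extends the solution to $[t_0,t_1+\e^2]\cap I$, with $\|R\|_W\le C'(z+\e^{n-5/2})$. This is at most $\eta_2\e$ if $\eta_3$ and $\e$ are small. Starting from $t_1=t_0$, we cover the whole interval by induction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
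The statements on $U$ are contained in Lemma \ref{global}. Take the terms of Proposition \ref{terms}(ii). Let $p$ be large and put $k=p-5$, so that $\e^2m_p\le W\le Cm_p$. Define
\[
\lambda_1=\lambda_*/2,\qquad\tau_\e=\frac{n+5}{\lambda_1}|\log\e|,\qquad t_\e=\e^2\tau_\e .
\]

\emph{The initial layer.} For an integer $n'$ to be chosen, let $\Phi=\sum_{j\le n'}\e^j\Phi_j$. Each $\Phi_j$ grows at most polynomially in $\tau$. Hence $|\Phi-\Phi_0|_{p+1}\to0$ uniformly on $[0,\tau_\e]$ as $\e\to0$. For small $\e$, then, $\Phi$ satisfies \eqref{H} for the weight $m_p$, with constants which do not depend on $n'$. The number $\Lambda_0$ of Lemma \ref{short} is therefore independent of $n'$, and we may fix
\[
n'\ge(n+5)(1+\Lambda_0/\lambda_1).
\]
By \eqref{inner}, on $[0,\tau_\e]$,
\[
|\cT\Phi-Q(\Phi,\Phi)-\cD\Phi|_p\le C\e^{n'+1}(1+\tau_\e)^{n'}\le\e^{n'}.
\]
Also $\Phi(0)=\Fin$. Lemma \ref{short} gives a solution $F^\e$ on $[0,t_\e]$ with
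\[
|F^\e-\Phi|_p\le Ce^{\Lambda_0\tau_\e}\e^{n'}\le C\e^{n+5}.
\]
By Taylor's formula, $F^{(n')}(\e^2\tau)$ differs from $\sum_{j\le n'}\e^jP_j(\tau)$ by $O(\e^{n'})$ in $X_p$, for $\tau\le\tau_\e$. Therefore
\begin{equation}\label{match}
\Big|F^\e(t)-F^{(n')}(t)-\sum_{j\le n'}\e^jG_j(t/\e^2)\Big|_p\le C\e^{n+5},\qquad0\le t\le t_\e .
\end{equation}
This implies \eqref{est2} on $[0,t_\e]$.

\emph{Later times.} For $t\ge t_\e$ we have $|G_j(t/\e^2)|_p\le C\e^{n+5}e^{-\lambda_1(t-t_\e)}$. By \eqref{match}, $R_0=F^\e(t_\e)-F^{(n')}(t_\e)$ satisfies $|R_0|_p\le C\e^{n+5}$. Hence $\|R_0\|_2\le C\|R_0\|_W\le C\e^{n+3}$, and $z\le C\e^{n+3/2}$. The total mass and energy of $R_0$ vanish, because the $U_j$ have zero mean. Proposition \ref{stab} continues the solution to all of $I$, with
\[
|F^\e-F^{(n')}|_p\le C\e^{n+3/2}e^{-\lambda t},\qquad t\ge t_\e .
\]
This proves \eqref{est2}. The case $n=0$ gives \eqref{est1}.

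At each time $F^\e$ is close in $X_p$ either to $\Phi_0$ or to $M$. So it satisfies \eqref{Hp} with $p-1$ in place of $p$, and with $c,C_1$ independent of $p$. Positivity and uniqueness follow from Lemma \ref{pos}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Complete the expansion to order $4$, with $U_3(0)=U_4(0)=0$. Apply Proposition \ref{stab} with $k=p-5$, $t_0=0$ and
\[
R_0=\big(\e^{5/2}\sM f-\e^3F_3-\e^4F_4\big)(0).
\]
Since $\omega\ge\sM$, we have $z\le(\eta_0+C\e^{1/2})\e$. With $\eta_0=\eta_3/2$ this gives the solution, the estimate in $X_p$, and $\|R\|_2\le C\e^{5/2}e^{-\lambda t}$. Positivity and uniqueness follow as before.

Suppose now that $\|F^\e(0)-M(0)\|_\gamma=O(\e)$. For $q$ close to $1$ we have $M^q\le C\gamma$. Hence $\|R_0\|_\gamma\le C\e$, and the bounds on $F^{(4)}-M$ and $S$ hold in the norm $\|\cdot\|_\gamma$ as well. Let $\eta'$ be a small constant, independent of $\e$. On any interval $[0,t_1]$ where $\|R\|_\gamma\le\eta'$, the source in Proposition \ref{Linf} obeys
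\[
\|g\|_{\vv\gamma}\le C(\e+\eta')\|R\|_\gamma+C\e^5e^{-\lambda t}.
\]
That proposition, with $V=\gamma$, gives $\|R(t)\|_\gamma\le C\e e^{-\lambda t}$ on $[0,t_1]$. Lemma \ref{short}, with the weight $\gamma$, continues the solution for a further time $\e^2$ with $\|R\|_\gamma\le C'\e\le\eta'$. By uniqueness this continuation is $F^\e$. Induction, starting from $t_1=0$, completes the proof.
\end{proof}

\end{document}
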